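\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\by}{\mathbf y}
\newcommand{\bb}{\mathbf b}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\hD}{\widehat D}
\newcommand{\eps}{\varepsilon}
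\newcommand{\tle}{\trianglelefteq}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\Hess}{Hess}

\title[The series defined by recursive systems]{The Series Defined by Recursive Systems:\\ A Converse to Drmota's Theorem in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Drmota--Lalley--Woods theorem describes the singularities of a power series defined by an irreducible polynomial system with nonnegative coefficients. We determine which series can be defined in this way, in any number of variables.

Let $f(x_1,\dots,x_n)$ have no constant term and nonnegative real coefficients, all but finitely many of them positive. We prove the following.
\begin{enumerate}
\item $f$ is a component of the solution of a well-conditioned polynomial system iff (i) $f$ is algebraic, with a square-root singularity along a strictly log-convex hypersurface and no other dominant singularity, and (ii) away from $x=0$, the real continuation of $f$ around that singularity stays over the domain of convergence, lies above $f$, and is locally bounded.
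\item Every strictly log-convex domain with smooth algebraic boundary, transverse to the coordinate directions, is the domain of convergence of such a system.
\item The criterion cannot be tested one ray at a time.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

A class of trees or words that is built recursively from finitely many types has generating functions satisfying a system
\begin{equation}\label{system}
y_i=G_i(x,y_1,\dots,y_m),\qquad 1\le i\le m,
\end{equation}
where the $G_i$ are polynomials with nonnegative coefficients. The variables $x=(x_1,\dots,x_n)$ mark the different kinds of atoms. Since the 1963 paper of Chomsky and Sch\"utzenberger \cite{CS} it has been known that the solutions are algebraic series. This paper is about the inverse problem, which is to recognize these solutions among all algebraic series.

For linear systems in one variable the problem was solved in the 1970s by Berstel \cite{Berstel} and Soittola \cite{Soittola}. A nonnegative rational series comes from such a system iff it is a merge of series each of which is a polynomial or has a single dominant pole.

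The theory of nonlinear systems dates from the 1990s. Lalley \cite{Lalley}, Drmota \cite{Drmota97} and Woods \cite{Woods} proved that irreducibility forces a square-root singularity. Drmota allowed several variables, in which case the singularities form a hypersurface and lead to Gaussian limit laws (see also \cite{Drmota09,FS}). Bell, Burris and Yeats \cite{BBY} then studied the other positive solutions of an irreducible system. They showed that every characteristic point other than the extreme point lies above the power series solution.

In 2006 Bousquet-M\'elou \cite[\S3.6.4]{BM} noted that the literature contained no analogue of Soittola's criterion for algebraic series, and not even a necessary condition. Banderier and Drmota \cite{BD} later found one, that the critical exponents are dyadic, and began the study of the possible growth constants. We know of no published converse to any of these results on nonlinear systems.

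The main result below, Theorem \ref{main}, is such a converse for every $n$. Drmota's local description is not sufficient by itself (Example \ref{ex1}). One must also follow the real points of the algebraic hypersurface of $f$ around the singularity, on a resolution of singularities, and require that they stay above $f$ and do not escape to infinity at any $x\ne0$. This is the phenomenon of \cite{BBY}, expressed in terms of $f$ alone, and it is the only further obstruction. The theorem concerns real coefficients, as in \cite{BBY}, and series whose support is almost all of $\mathbb N^n$.

In several variables the real locus may be badly singular, and the condition on it is not determined by one-variable specializations (Example \ref{ex2}). It is not even clear beforehand that a given hypersurface is the singular locus of any positive system. Corollary \ref{domains} shows that only convexity matters here, in contrast to the linear case (Example \ref{ex3}).

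The proof draws on the theory of positive polynomials. The link between log-convexity and eventual positivity of coefficients is due to Handelman \cite{Handelman}, De Angelis \cite{DeAngelis}, and Tan and To \cite{TT}. Scheiderer and Tan \cite{ST} applied archimedean Positivstellens\"atze to related questions. Other borrowed ideas are credited where they are used.

\subsection{Outline}
Section \ref{sec wc} introduces the systems and derives the necessary conditions. Section \ref{sec base} constructs a quadratic equation $t=a(x)+t^2$ with a prescribed singular hypersurface. Section \ref{sec upper} produces positivity certificates on the real locus away from the singularity. Section \ref{sec main} joins these to an expansion valid on the complex domain of convergence and proves Theorem \ref{main}. Some open problems follow.

Appendix \ref{examples} has the examples. Appendix \ref{background} states the results from complex analysis and real algebra that are used.

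We write $g_\alpha$ for the coefficient of $x^\alpha$ in $g$, $g_{\le N}$ for the Taylor polynomial of degree $N$, and $\R_+=[0,\infty)$. A \emph{Nash} function is a holomorphic algebraic function. A holomorphic function is \emph{real} if it commutes with conjugation.

\section{Well-Conditioned Systems}\label{sec wc}

\begin{definition}\label{wc}
A polynomial system $\by=\bG(x,\by)$, with Jacobian $J_\bG=\partial\bG/\partial\by$, is \emph{well-conditioned} if
\begin{enumerate}
\item its coefficients are nonnegative reals,
\item $\bG(0,\mathbf 0)=\mathbf 0$ and $J_\bG(0,\mathbf 0)=0$,
\item after restricting $x$ to any one coordinate axis, every $G_i(x,\mathbf 0)$ is nonzero, $J_\bG$ is irreducible, and $\bG$ is nonlinear in $\by$.
\end{enumerate}
\end{definition}

For $n=1$ these are the polynomial systems of \cite{BBY}, with the condition $\bG(0,\by)=\mathbf 0$ relaxed to (b). There is a unique power series solution $\bT(x)$ with $\bT(0)=\mathbf 0$, the \emph{standard solution}. A series is \emph{realizable} if it is a component of the standard solution of a well-conditioned system. A nonnegative series is \emph{aperiodic} if all but finitely many of its coefficients are positive.

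\subsection{Nonnegative Solutions}
Fix a well-conditioned system. Let $D\subseteq\R_+^n$ be the set where $\bT$ converges, and let $\Sigma$ consist of the outer endpoints of the segments in which $D$ meets the rays from $0$. Put $J(x)=J_\bG(x,\bT(x))$, and write $\sr$ for spectral radius. The next lemma adapts the arguments of \cite[\S3]{BBY}.

\begin{lemma}\label{solutions}
Let $(x,\by)$ range over the nonnegative solutions of \eqref{system} with $x\neq0$.
\begin{enumerate}
\item One has $\by\ge\bT(x)>0$, and the solutions with $\max_j x_j\ge\eps$ form a compact set. In particular $D$ is compact.
\item $\sr J(x)<1$ on $D\setminus\Sigma$, and $\sr J(x)=1$ on $\Sigma$.
\item If $\by\ne\bT(x)$ then $y_i>T_i(x)$ for all $i$, and $x\notin\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Iterating $\bG$ from $\mathbf 0$ gives $\by\ge\bT(x)$. If $x_j\ge\eps$ then all $y_i$ are bounded away from $0$. Irreducibility then bounds the ratios $y_i/y_k$, and nonlinearity gives an inequality $y_i\ge c\,y_ky_l$. So $\by$ is bounded, and so is $x$, since $\by\ge\bG(x,\mathbf 0)$. This proves (a).

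Differentiating $\bT=\bG(x,\bT)$ along a ray and applying a left Perron vector of $J(x)$ gives $\sr J(x)<1$ before the endpoint. If this held at the endpoint, the Implicit Function Theorem would give positive solutions beyond it.

For (c), the vector $\mathbf d=\by-\bT(x)$ satisfies $\mathbf d\ge J(x)\mathbf d+\frac12\bG_{\by\by}(\mathbf d,\mathbf d)$. Irreducibility gives $\mathbf d>0$, and then a left Perron vector gives $\sr J(x)<1$.
\end{proof}

\subsection{Gauges, Square-Root Type}

\begin{definition}
A \emph{gauge} is a positive function $\lambda$ on $\R_+^n\setminus\{0\}$, homogeneous of degree $1$ and Nash near each point, such that
\begin{enumerate}
\item $\partial\lambda/\partial x_j>0$ for all $j$,
\item for each nonempty $I\subseteq\{1,\dots,n\}$, on putting $x_j=e^{s_j}$ for $j\in I$ and $x_j=0$ otherwise, the Hessian of $\log\lambda$ in $s$ is positive semidefinite with kernel $\R(1,\dots,1)$.
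\end{enumerate}
Set $\lambda(0)=0$, $D=\{\lambda\le1\}$, $\Sigma=\{\lambda=1\}$ and $\hD=\{z\in\C^n:(|z_1|,\dots,|z_n|)\in D\}$.
\end{definition}

Fix $\xi^*\in\Sigma$, with support $I$, and fix $j_0\in I$. For $\xi\in\Sigma$ put $p_j=\xi_j\,\partial_j\lambda(\xi)$. Let $\varphi\in[-\pi,\pi]^n$ with $\varphi_{j_0}=0$. Taylor's formula in the variables $\varphi_I$ and $\xi_j(e^{i\varphi_j}-1)$, $j\notin I$, gives
\begin{multline}\label{taylor}
\log\lambda(\xi e^{i\varphi})-i\,p\cdot\varphi\\
=-\tfrac12\Hess(\varphi_I)+\sum_{j\notin I}p_j\big(e^{i\varphi_j}-1-i\varphi_j\big)+o\Big(\sum_j p_j\varphi_j^2\Big)
\end{multline}
as $\xi\to\xi^*$ and $\varphi_I\to0$, where $\Hess$ is the form in (b) at $\xi^*$. The real part is at most $-c\sum p_j\varphi_j^2$. Hence at points of $\hD$ near $\Sigma$ one has $|\lambda|\le1$, with $\lambda=1$ only on $\Sigma$.

\begin{definition}
An algebraic series $f$ has \emph{square-root type} if for some gauge $\lambda$ it converges absolutely on $\hD$, extends holomorphically past every point of $\hD\setminus\Sigma$, and near $\Sigma$ has the form
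\[
f=g-h\sqrt{1-\lambda},
\]
with $g,h$ holomorphic and $h>0$ on $\Sigma$.
\end{definition}

\subsection{The Real Sheet}
Let $f$ have square-root type. Let $X\subseteq\C^{n+1}$ be the hypersurface, in coordinates $(x,y)$, defined by its minimal polynomial, and let $\widetilde X$ be the normalization. By Hironaka \cite{Hironaka}, there is an ideal defined over $\R$, whose zero set is the singular locus of $\widetilde X$, with nonsingular blow-up $M$. Fix any such $M$.

Locally the graph of $f$ over $\hD$ lies on a smooth branch of $X$; near $\Sigma$ the branch is $(g-y)^2=h^2(1-\lambda)$. So the graph lifts to a compact set $K\subseteq M$. Let $o\in K$ be the point over $0$, and let $P_0$ be the part of $K$ over $D\setminus\{0\}$. The \emph{real sheet} $P$ of $f$ is the connected component containing $P_0$ of
\[
\{p\in M(\R): x(p)\ge0,\ x(p)\ne0\}.
\]

\begin{definition}\label{sheet}
$f$ satisfies the \emph{sheet condition} if
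\begin{enumerate}
\item $\lambda(x(p))<1$ and $y(p)>f(x(p))$ for all $p\in P\setminus P_0$,
\item $y$ is bounded on $P\cap\{\lambda\ge\eps\}$ for every $\eps>0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{necessity}
An aperiodic realizable series has square-root type and satisfies the sheet condition.
\end{proposition}

\begin{proof}
Let $f=T_1$. Claim 1 is essentially Drmota's theorem; we check that it holds up to the coordinate hyperplanes.

\medskip\noindent{\bf Claim 1:} $f$ has square-root type.

Let $\xi\in\Sigma$, with $\xi_i>0$ say. For each $j$ the series $f$ contains a monomial $x_i^Nx_j$, so $\partial\bG/\partial x_j\neq\mathbf 0$ at $(\xi,\bT(\xi))$. A proper principal submatrix of $J(\xi)$ has spectral radius less than $1$, so $y_2,\dots,y_m$ can be eliminated locally. This leaves an equation $y=\widehat G(x,y)$ with $\widehat G_y=1$, $\widehat G_{yy}>0$ and all $\widehat G_{x_j}>0$ at the given point. By Weierstrass preparation it is equivalent to $(y-g(x))^2=d(x)$, where $d(\xi)=0$ and all $\partial_jd(\xi)<0$.

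Lemma \ref{solutions} shows that $\bT$ is continuous on $D$, hence on $\hD$ by Dini's theorem. So near $\xi$ one has $D=\{x\ge0:d\ge0\}$ and $f=g-\sqrt d$. The equation $d(x/\lambda)=0$ defines $\lambda$, with all $\partial_j\lambda>0$. It is algebraic because $D$ is semialgebraic.

Take a curve $x=e^s$ in $\Sigma$, inside one coordinate face, and put $\eta_i=\log T_i$. Regard the terms $cx^\alpha\by^\beta$ of $G_i$, divided by $G_i$, as a probability distribution on the exponents $(\alpha,\beta)$. Differentiate $\eta_i=\log G_i$ twice along the curve, and apply a left Perron vector $(v_i)$ of the matrix $(\mathrm E_i\beta_k)$. With $\nu=\sum v_i\mathrm E_i\alpha$ this gives
\[
\nu\cdot\dot s=0,\qquad -\nu\cdot\ddot s=\sum_i v_i\operatorname{Var}_i(\alpha\cdot\dot s+\beta\cdot\dot\eta).
\]
Thus $\nu$ is an outward normal, and $\Hess(\dot s)$ is a positive multiple of the last sum. If that sum vanishes, every monomial of $G_i$ on the face has weight $\dot\eta_i$, so every monomial $x^\alpha$ of $f$ on the face has $\alpha\cdot\dot s=\dot\eta_1$. Aperiodicity forces $\dot s=0$. Hence $\lambda$ is a gauge.

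Let $z\in\hD\setminus\Sigma$. If $|z|\notin\Sigma$ then $\sr J(z)<1$. If $|z|\in\Sigma$, aperiodicity gives $|f(z)|<f(|z|)$, irreducibility gives the same for every $T_i$, and nonlinearity again gives $\sr J(z)<1$. So $f$ extends past $z$.

\medskip\noindent{\bf Claim 2:} Every $p\in P$ comes from a nonnegative solution of the system.

Let $Y$ be the Zariski closure of the graph of $\bT$. Choose a nonsingular $M'$ with a proper birational map to $Y$ and a compatible map $\pi:M'\to M$. Given $p\in P$, take a box $[c,C]^m$, $c>0$, whose interior contains the $\by$ of all nonnegative solutions with $x$ near $x(p)$. For real $x$ near $x(p)$ no solution lies on the boundary of the box. So over a small connected neighborhood of $p$ in $M(\R)$, the points of $M'(\R)$ with $\by$ in the box form a manifold on which $\pi$ is proper.

The degree mod $2$ of this proper map is a locally constant function of $p\in P$. By Lemma \ref{solutions}(c) it is $1$ at a generic point of $P_0$. Hence it is always $1$, and the map is onto.

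\medskip
Claim 2 and Lemma \ref{solutions} give the sheet condition once we know that $y(p)=f(x(p))$ implies $p\in P_0$. In that case the whole fiber over $p$ lies over $(x(p),\bT(x(p)))$. Near this point the solutions of the system project onto a smooth branch of $X$, the image of a neighborhood of some $p_0\in P_0$. By properness, all real points near $p$ map into this branch. Among them are points tending to $p$ that are alone in their fiber of $M\to X$. These also tend to $p_0$, so $p=p_0$.
\end{proof}

\section{A Quadratic Equation with a Prescribed Domain}\label{sec base}

Fix a gauge $\lambda$.

\subsection{Comparing Coefficients}
The next lemma is the saddle point method of Bender and Richmond \cite{BR}, made uniform up to the coordinate hyperplanes.

\begin{lemma}\label{coeff}
Let $\kappa\in\{-1,\frac12\}$. Consider functions $g$, holomorphic near $\hD\setminus\Sigma$, that have the form $g_0+g_1(1-\lambda)^\kappa$ near $\Sigma$ with $g_0,g_1$ holomorphic. Suppose $h$ is one of them and $h_1/\Gamma(-\kappa)>0$ on $\Sigma$. Then $h_\alpha>0$ for large $|\alpha|$ if $h$ is real, and
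\[
\frac{g_\alpha}{h_\alpha}=\frac{g_1(\xi)}{h_1(\xi)}+o(1)\qquad(|\alpha|\to\infty),
\]
where $\xi\in\Sigma$ maximizes $x^\alpha$ on $D$.
\end{lemma}

\begin{proof}
Put $k=|\alpha|$. By Lagrange multipliers $p_j=\alpha_j/k$. It suffices to treat a sequence along which $\xi\to\xi^*$ and each $\alpha_j$ is constant or tends to infinity. With the notation of \eqref{taylor}, and $g^{[k]}$ the homogeneous part of degree $k$,
\[
g_\alpha\xi^\alpha=(2\pi)^{1-n}\int_{\varphi_{j_0}=0} g^{[k]}(\xi e^{i\varphi})\,e^{-i\alpha\cdot\varphi}\,d\varphi .
\]
Put $z=\xi e^{i\varphi}$. If $|\varphi_I|\ge\delta$, the disc $\{\zeta z:|\zeta|\le1\}$ stays away from $\Sigma$, so $g^{[k]}(z)=O(e^{-ck})$. If $|\varphi_I|<\delta$, singularity analysis \cite[Ch.~VI]{FS} of $\zeta\mapsto g(\zeta z)$ gives, uniformly,
\[
g^{[k]}(z)=\frac{\lambda(z)^k\,k^{-\kappa-1}}{\Gamma(-\kappa)}\Big(g_1\big(z/\lambda(z)\big)+O(1/k)\Big).
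\]
Rescale each $\varphi_j$ by $\sqrt{1+\alpha_j}$ and use \eqref{taylor} with dominated convergence. The rescaled integral, divided by $k^{-\kappa-1}$, tends to $c\,g_1(\xi^*)/\Gamma(-\kappa)$. Here $c>0$ does not depend on $g$. It is a product of Gaussian integrals and, for the constant $\alpha_j$, of positive multiples of the Poisson probabilities $e^{-\alpha_j}\alpha_j^{\alpha_j}/\alpha_j!$.
\end{proof}

\begin{proposition}\label{exists a}
There is a real Nash function $a$ near $\hD$ such that $a(0)=0$, $a_\alpha>0$ for all $\alpha\ne0$, and $1-4a$ has no zero on $\hD\setminus\Sigma$ and is a unit times $1-\lambda$ near $\Sigma$.
\end{proposition}

\begin{proof}
By the remark after \eqref{taylor}, the germ of $\{\lambda=1\}$ along $\Sigma$ is a divisor in a neighborhood of $\hD$. By Proposition \ref{cartan}(c) it has an equation $H=0$, with $H(0)=1$. Replacing $H$ by the square root of $H(z)\overline{H(\bar z)}$, we may take $H$ real.

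Let $E=\sum x_j\partial_j$. Near $\Sigma$ the function $-EH/H$ differs from $1/(1-\lambda)$ by a holomorphic function, so by Lemma \ref{coeff} its coefficients are eventually positive. After multiplying $H$ by the exponential of a polynomial, they are positive for all $\alpha\neq0$. Lemma \ref{coeff} and the uniform boundedness principle now show that $N/H$ has positive coefficients for $\alpha\ne0$ whenever $N$ is real and close enough to $-EH$ on a given neighborhood of $\hD$.

Since $\lambda$ is algebraic, some squarefree polynomial factors as $HH_1$. Proposition \ref{lempert} approximates this factorization by a Nash factorization $H'H_1'$. On a smaller neighborhood, a close approximation distributes the components of the zero set in the same way. So $H'=uH$ with $u$ close to $1$, and by averaging with the conjugate we may take $H'$ real. For $\sigma>1$ close to $1$ we can then use
\[
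N=\frac{H'(x)-H'(\sigma x)}{(\sigma-1)u(x)} .
\]
It follows that $4a(x)=1-H'(x)/H'(x/\sigma)$ has the required properties.
\end{proof}

Let $\cQ$ be the hypersurface
\[
t=a(x)+t^2
\]
over a neighborhood of $\hD$, and let $Q$ be its part over $D$. The series $t^\circ=\frac12(1-\sqrt{1-4a})$ has square-root type, and its coefficients $t_\alpha$, $\alpha\ne0$, are positive. On $Q$ one has $0\le t\le1$, with $t=\frac12$ only over $\Sigma$ and $t=1$ only at $(0,1)$. For $\frac12\le\tau<1$ put
\[
L_\tau=\{(z,t): z\in\hD,\ |t|+t^\circ(|z|)\le1,\ |t|\le\tau\},\qquad K_\tau=\cQ\cap L_\tau .
\]
The set $L_\tau$ is a compact log-convex complete Reinhardt set. We have $|1-t^\circ(z)|>1-t^\circ(|z|)$ unless $z\ge0$. So $K_\tau$ is the union of the graph of $t^\circ$ over $\hD$ and $Q\cap\{t\le\tau\}$.

Sorting the monomials of $a$ by their first variable gives $a=\sum_jx_ja_j$. Each $a_j$ is Nash near $\hD$, has nonnegative coefficients, and has $a_j(0)>0$.

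\subsection{Admissible Functions}\label{sec adm}
From here until Theorem \ref{main} is proved, $f$ has square-root type with gauge $\lambda$ and satisfies the sheet condition. In particular $x:P\to D\setminus\{0\}$ is proper.

Near $\Sigma$, both $M$ and $\cQ$ are obtained by adjoining $\sqrt{1-\lambda}$. We therefore identify a neighborhood of $K$ in $M$ with a neighborhood of $K_{1/2}$ in $\cQ$. By Definition \ref{sheet}(a), $t$ extends holomorphically to a neighborhood of $K\cup P$, with $t=1-t^\circ(x)$ on $P\setminus P_0$. Put
\[
\omega=\frac1{1-t}=1+t\omega .
\]
This is a proper function on $P\cup\{o\}$. Fix
\[
\tfrac12<\tau_0<\tau_1<\tau_2<\tau_3<1
\]
with $\tau_3$ so close to $\frac12$ that $K_{\tau_3}$ and $P\cap\{t\le\tau_3\}$ lie in the identified neighborhood. Then $P\cup\{o\}$ and $Q$ coincide where $t\le\tau_3$.

Let $\cF$ be the ring of germs of real Nash functions along $K\cup P$ in $M$. A function $g\in\cF$ is determined by its Taylor series $g^\circ=\sum g_\alpha x^\alpha$ at $o$. We also write $f$ for the function $y\in\cF$. On $P$, or on $Q$, put
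\[
\Delta g=g-g^\circ(x),\qquad\text{so that}\quad \Delta t=\max(0,2t-1).
\]

\begin{definition}
Let $Y$ be $P$ or $Q$. A real function $g$, holomorphic near $K$ and defined on $Y$, is \emph{admissible on $Y$} if $g(o)=0$ and for some $\delta>0$
\[
g_\alpha\ge\delta t_\alpha\quad\text{for all }\alpha,\qquad \Delta g\ge\delta\,\Delta t\quad\text{on }Y.
\]
\emph{Admissible} by itself means admissible on $P$.
\end{definition}

If $g$ is admissible then $g\ge\delta t$ on $P$, the function $g-\eta t$ is admissible for small $\eta$, and $\omega g$ is admissible.

\begin{lemma}\label{perturb}
For each small neighborhood $W$ of $K$ there is a constant $C_W$ with the following property. Let $g$ be zero or admissible. Let $c$ be real, holomorphic on $W$, and defined on $Y$, with
\[
|c-g|\le\eps\ \text{ on }W,\qquad c\ge g^\circ(x)-\eps\ \text{ on }Y .
\]
Then $c-c(o)+C_W\eps t$ is admissible on $Y$.
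\end{lemma}

\begin{proof}
Put $v=c-g$. By Lemma \ref{coeff} the functionals $v\mapsto v_\alpha/t_\alpha$, $\alpha\ne0$, are pointwise bounded on the bounded holomorphic functions on $W$. Hence $|v_\alpha|\le C\eps t_\alpha$. Where $t-\frac12$ is small, Cauchy's estimates give $|\Delta v|\le C\eps\Delta t$, and so $\Delta c\ge-C\eps\Delta t$. For larger $t$, $\Delta t$ is bounded away from $0$ and $\Delta c\ge g^\circ-\eps-c^\circ\ge-2\eps$.
\end{proof}

In particular, $t+v$ is admissible if $v(o)=0$, $|v|\le\eps$ on $W$, $v\ge-\eps$ on $P$, and $C_W\eps\le1$. The test will often be applied to functions built from the multipliers
\begin{equation}\label{mu}
\mu=(t/\tau_0)^N\omega^k .
\end{equation}
For fixed $k$ and $N\to\infty$, $\mu$ tends to $0$ on a fixed neighborhood of $K$, while $\mu/\omega^k\to\infty$ uniformly for $t\ge\tau_1$.

\section{Positivity on the Real Sheet}\label{sec upper}

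Let $\cN$ be the normalization of $\R[x,a_1,\dots,a_n]$. Its elements are Nash on a fixed complete Reinhardt neighborhood $\Omega$ of $\hD$. Put $\cR=\cN[t]=\cN+\cN t$. We write $\Spec\cA$ for the complex variety of a finitely generated $\R$-algebra $\cA$.

A \emph{model} is a finitely generated ring $\cR[\omega]\subseteq\cA\subseteq\cF$ such that the map to $\Spec\cA$ is injective on $K\cup P$ and locally biholomorphic there.

\begin{lemma}\label{model}
Every finite subset of $\cF$ lies in a model.
\end{lemma}

\begin{proof}
Let $M$ be the blow-up of $(w_1,\dots,w_r)$. The $w_i$ have no common zero on $K=K_{1/2}$. By Proposition \ref{cartan} there are real polynomials $A_i(x,t)$ with $\sum A_iw_i$ close to $1$ on $K$. For a large multiple $w$ of this sum, $w^2+\sum w_l^2$ has no zero on $K$. The functions $w_iw_j/(w^2+\sum w_l^2)$ then lie in $\cF$, and near $P$ they determine $[w_1:\dots:w_r]$. Together with $t$ and the coordinates of $\widetilde X$ they define an immersion near $K\cup P$ that is injective on $K\cup P$.

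Adjoin all these and the given subset to $\cR[\omega]$, and normalize. The new elements are locally bounded meromorphic functions, so they lie in $\cF$. An immersion of a manifold into a normal variety of the same dimension is locally biholomorphic.
\end{proof}

Put $P^+=P\cap\{t\ge\tau_1\}$ and $Q^+=Q\cap\{t\ge\tau_1\}$, and let
\[
\cC=\{c\in\cR: c\ge0\text{ on }Q^+,\ c(0,1)>0\}.
\]
Given a model $\cA$ and a finite set $\Theta\subseteq\cA$ of admissible functions, let $\cU$ be the subsemiring of $\cA[1/t]$ generated by $\cC$, $\Theta$, $1/t$, $\omega$ and the $x_j$. Write $g\preceq h$ for $h-g\in\cU$. Elements of $\cU$ are nonnegative on $P^+$, and $1-t=\sum x_ja_j/t\in\cU$.

\begin{proposition}\label{upper}
Let $\cG\subseteq\cF$ be a finite set of admissible functions. One can choose $\cA\supseteq\cG$ and $\Theta$ so that
\begin{enumerate}
\item each $h\in\cA[1/t]$ satisfies $\pm h\preceq C\omega^k$ for some $C,k$,
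\item each $\R$-algebra homomorphism $\cA[1/t]\to\R$ that is nonnegative on $\cU$ is evaluation at a point of $P^+$,
\item each $g\in\Theta\cup\cG$ satisfies $g\succeq\delta$ for some $\delta>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with any model containing $\cG$. Put $g-\delta t$ in $\Theta$ for $g\in\cG$, with $\delta$ small. As $t\succeq\frac12$, this gives (c) for $\cG$. The functions added to $\Theta$ in the next three steps are admissible by the test after Lemma \ref{perturb}, provided $\eps$ is small and the exponent $N$ in \eqref{mu} is large.

\medskip\noindent{\bf Step 1: bounds.}
For each generator $h$ of $\cA$, Proposition \ref{semialg}(c) gives $B=C\omega^k\ge|h|$ on $P$. Add $t+\eps t(B\pm h)$ to $\Theta$, so that $\pm h\preceq B$. Also $0\preceq1/t\preceq2$. The identity
\begin{equation}\label{product}
2(BB'\pm hh')=(B+h)(B'\pm h')+(B-h)(B'\mp h')
\end{equation}
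now gives (a).

\medskip\noindent{\bf Step 2: separation.}
We adapt Mostowski's separation argument \cite{Mostowski} so that the square roots are holomorphic on $K$. Let $Z$ be the set of real points of $\Spec\cA$ where
\begin{equation}\label{basic}
x\ge0,\qquad t\ge\tau_1,\qquad\omega\ge0,\qquad\theta\ge0\quad(\theta\in\Theta).
\end{equation}
By Step 1, $\omega$ is proper on $Z$. Since $\cA$ is a model, $P^+$ is open in $Z$. The set $P\cup\{o\}$ is closed and semialgebraic, so by Proposition \ref{semialg}(b) it equals
\[
\bigcup_{i\le I}\{g_{i1}\ge0,\dots,g_{iJ}\ge0\},\qquad g_{ij}\in\cA .
\]
There is $B=C\omega^{k_0}\ge1$ such that $2|g_{ij}|\le B$ on $P$, and $\max_j(-g_{ij})\ge1/B$ on the closed set $Z\setminus P$ for every $i$. Take $\mu$ as in \eqref{mu} with $k=2Ik_0$, and put
\[
r_{ij}=\sqrt{1+\mu^2g_{ij}^2},\qquad \Phi=\prod_i\sum_j(r_{ij}-\mu g_{ij}),\qquad\Psi=J^I(1+\mu B)^{I-1}.
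\]
For large $N$ the $r_{ij}$ lie in $\cF$ and have no zero on $K\cup P$, so adjoining them gives a model.

At a point of $P$ one factor of $\Phi$ is at most $J$ and the others are at most $J(1+\mu B)$. Thus $\Phi\le\Psi$ on $P$. Near $K$ both functions stay bounded as $N\to\infty$. So we can fix $\eps$ such that $t+\eps t(\Psi-\Phi)$ is admissible for all large $N$. Over $Z\setminus P$, with positive square roots, $\Phi\ge(\mu/B)^I$ and $\Psi\le J^I(2\mu B)^{I-1}$. Hence $t+\eps t(\Psi-\Phi)<0$ there for large $N$.

Add this function and the $tr_{ij}$ to $\Theta$, and repeat Step 1 for the $r_{ij}$. Now \eqref{basic} defines $P^+$, which gives (b).

\medskip\noindent{\bf Step 3: lower bounds.}
The use of Stengle's theorem here follows an idea of W\"ormann \cite{BW}. Each $\theta\in\Theta$ is positive on the set \eqref{basic}. So Proposition \ref{semialg}(a) gives an identity
\[
s\theta=1+\sum_lu_lg_l^2,\qquad s,g_l\in\cA,\quad u_l\in\cU .
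\]
Choose $B=C\omega^k$ with $s\preceq B$ and $\sum u_l\preceq B$. Take $\mu$ with this $k$, and put
\[
G_l=\mu g_l,\qquad \sigma_l=\frac1{1+G_l^2},\qquad\sigma_l'=G_l\sigma_l .
\]
For large $N$ these lie in $\cF$. Adjoin $\sigma_l$ to $\cA$. Add $t(1+G_l^2)$, $t(1\pm\eps\sigma_l)$ and $t(1\pm\eps\sigma_l')$ to $\Theta$, where $\eps<\frac14$. We still have a model, and (a) and (b) still hold.

Since $\sigma_l^2+\sigma_l'^2=\sigma_l$, Proposition \ref{krivine} applied to $\R[\sigma_l,\sigma_l']$ gives $\pm\sigma_l\preceq2$ and $\pm\sigma_l'\preceq2$. Multiplying $2-\sigma_l$ by $1+G_l^2$ gives $G_l^2\succeq-\frac12$. So all the new members of $\Theta$ are $\succeq\frac14$. Moreover
\[
2\mu^2B\theta\ \succeq\ 2\mu^2s\theta\ =\ 2\mu^2+2\sum_lu_lG_l^2\ \succeq\ 2\mu^2-B\ \succeq\ 1,
\]
the last step because $(1-t)^{2k}(2\mu^2-B-1)\in\cC$ for large $N$. Hence $\omega^{3k}\theta\succeq\delta$ for some $\delta>0$.

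Do this for each $\theta$ present at the end of Step 2. Then replace each such $\theta$ by $\omega^{3k}\theta$, which is admissible and does not change $\cU$.
\end{proof}

Fix such $\cA$ and $\Theta$. By \eqref{product},
\[
\cB=\{h\in\cA[1/t]:\pm h\preceq C\text{ for some }C\}
\]
is a ring, and $\cU\cap\cB$ is archimedean in it. It contains $\cR$. It also contains each $x_j\omega$, since $t=\sum a_jx_j\omega$ and $a_j\succeq a_j(0)/2$.

Let $\overline P$ be the set of homomorphisms $\cB\to\R$ that are nonnegative on $\cU\cap\cB$. On $\cR$ each of them is evaluation at a point of $Q^+$, by the Stone--Weierstrass theorem. Those with $t<1$ extend to $\cB[\omega]=\cA[1/t]$, so they are the points of $P^+$. Proposition \ref{krivine} says that
\begin{equation}\label{KD}
h\in\cB\ \text{ and }\ h>0\text{ on }\overline P\quad\Longrightarrow\quad h\in\cU .
\end{equation}

\section{The Converse of Drmota's Theorem}\label{sec main}

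\subsection{Choosing the Unknowns}
Let $\cA_0\subseteq\cA\cap\cB$ be generated by $\cR$, the $x_j\omega$, and the $(1-t)^kh$, where $h$ runs over generators of $\cA$ and $k$ is large. Then $\cA_0[\omega]=\cA$, and the elements of $\cA_0$ are bounded on $P$. Put $V=\Spec\cA_0$. A neighborhood of $K_{\tau_3}$ in $\cQ$ is identified with an open subset $V_0$ of $V$.

The next lemma chooses coordinates on $V$ that are large on the unwanted complex branches.

\begin{lemma}\label{coords}
There are $v_1=0,v_2,\dots,v_r\in\cA_0$ such that the list $\bb$ of the functions $t\pm v_i$ has the following properties. Put $V_1=\{p\in V:|b(p)|\le4\text{ for all $b$ in }\bb\}$.
\begin{enumerate}
\item The members of $\bb$ generate $\cA_0$, are admissible, and are $\succeq\frac18$.
\item On a neighborhood of $V_1$ in $V$ one has $x\in\Omega$, and $h=h^\circ(x)$ for all $h\in\cN$.
\item Each point of $V_1$ with $(x,t)\in L_{\tau_2}$ lies in $V_0$.
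\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $v\in\cA_0$ vanishes at $o$ and is small enough on a given neighborhood of $K$, on $P$, and on $\overline P$. Then $t\pm v$ are admissible by Lemma \ref{perturb}, and are $\succeq\frac18$ by \eqref{KD}. Taking $v=0$ and $v=\eps(h-h(o))$, for generators $h$ of $\cA_0$, gives (a) and makes $V_1$ compact. We add further functions to shrink $V_1$.

Since $\cN$ is normal, $\Omega$ embeds as an open subset of $\Spec\cN$. The image of $\hD$ is polynomially convex by Proposition \ref{cartan}(d). The points of $V_1$ that do not map into the image of $\Omega$ form a compact set. So there are finitely many $u\in\cN\otimes\C$, with $|u|<1$ on $\hD$, such that at each of those points some $|u|>1$. For large $N$, write $u^N-u(o)^N=v+iv'$ with $v,v'\in\cN$, and add $v,v'$ to the list. This gives (b).

The points violating (c) form a compact set disjoint from the polynomially convex set $K_{\tau_3}$. In the same way we get functions $v\in\cA_0$, vanishing at $o$ and as small as we like on a fixed neighborhood of $K_{\tau_3}$, such that some $|v|>8$ at each of these points. By Mergelyan's theorem there is a real polynomial $\psi(t)$ with $|\psi-1|\le\frac12$ for $|t|\le\tau_2$, with $|\psi|\le2$ on $[\tau_2,\tau_3]$, and as small as we like on $[\tau_3,1]$. Add the products $\psi v$ to the list.
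\end{proof}

Let $\by$ be the list consisting of
\[
\bb,\qquad t-\tfrac12t^2=\tfrac12(t+a),\qquad t\omega,\qquad\Theta,\qquad\cG .
\]
Each $y_i$ is admissible and satisfies $y_i\succeq\delta$ for some $\delta>0$. Let $\cS\subseteq\cA$ be the set of polynomials in $x$ and $\by$ with nonnegative coefficients. Write $g\tle h$ for $h-g\in\cS$.

All generators of $\cS$ vanish at $o$. So if $h(o)=0$ and $h+\eps(1+t)\in\cS$, then $h+\eps t\in\cS$. From $b\tle2t$ and $t^2\tle2t$ we get
\begin{equation}\label{monomial}
\bb^\beta\ \tle\ 4^{|\beta|}\,t\qquad(\beta\ne0).
\end{equation}

\begin{lemma}\label{small}
\begin{enumerate}
\item Each $h\in\cA_0$ satisfies $h\tle C(1+t)$ for some $C$.
\item If $h\in\cN$, $c\in\cA_0$ and $\eps>0$, then $\pm(h-h_{\le N})c\tle\eps(1+t)$ for large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{monomial}, $\sum e_\beta\bb^\beta\tle\big(\sum|e_\beta|4^{|\beta|}\big)(1+t)$ for real $e_\beta$. This gives (a). By Lemma \ref{coords}(b), the functions in (b) tend to $0$ uniformly on $V\cap\{|\bb|<R\}$ for some $R>4$. By Proposition \ref{cartan}(a),(b) and Cauchy's estimates, they can be written as polynomials in $\bb$ with $\sum|e_\beta|4^{|\beta|}\to0$.
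\end{proof}

\subsection{Membership in $\cS$}

\begin{proposition}\label{base}
If $c\in\cR$ is admissible on $Q$ then $c\in\cS$.
\end{proposition}

\begin{proof}
Write $c=\gamma+\beta t$ with $\gamma,\beta\in\cN$, and let $c$ be admissible with constant $3\delta$. Since $\Delta c=\beta\Delta t$, we have $\beta\ge3\delta$ on $D$. Put $\beta'=\beta_{\le N}-2\delta$ and $c'=\gamma+\beta't$. For large $N$ the polynomial $\beta'$ is positive on $D$, the coefficients of $c'$ are nonnegative by Lemma \ref{perturb}, and $c'+\delta t\tle c$ by Lemma \ref{small}. It suffices to prove that $c'+\delta t\in\cS$.

Let $t'=1-t$, so that $tt'=a$. The coefficient of $t$ when $t^k$ is written in $\cN+\cN t$ is
\[
\beta_k=\frac{t^k-t'^k}{t-t'}\in\R[a].
\]
These polynomials satisfy
\[
\beta_1=1,\qquad\beta_3=1-a,\qquad\beta_j\beta_k=\sum_{0\le i<\min(j,k)}a^i\beta_{j+k-1-2i}.
\]
Let $\cN_+$ consist of the elements of $\cN$ with nonnegative coefficients. The sums $\sum h_k\beta_k$ with $h_k\in\cN_+\cap\R[x,a]$ form a semiring. It is archimedean in $\R[x,a]$, since it contains $x_j$, $a-\eps x_j$ and $1-a$.

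Let $\phi:\R[x,a]\to\R$ be a homomorphism that is nonnegative on this semiring. If $\phi(a)>\frac14$, then $\phi(\beta_k)=\phi(a)^{(k-1)/2}\sin k\vartheta/\sin\vartheta$ for some $\vartheta\in(0,\pi)$, and this is negative for some $k$. So $\phi(x)\ge0$ and $a_{\le j}(\phi(x))\le\phi(a)\le\frac14$ for all $j$. Hence $\phi(x)\in D$ and $\phi(\beta')>0$. By Proposition \ref{krivine}, $\beta'=\sum h_k\beta_k$, that is,
\[
c'=\sum_kh_kt^k+\gamma',\qquad h_k\in\cN_+,\quad\gamma'\in\cN .
\]

Substitute $a+t^2$ for $t$ in the sum, $N'$ times over. Every term that still contains $t$ then has order greater than $N'$. So the part without $t$, together with $\gamma'$, agrees with $c'$ up to degree $N'$, and its coefficients up to that degree are nonnegative. Therefore
\[
c'\in\cN_+[t]+(\gamma'-\gamma'_{\le N'}).
\]
Apply Lemma \ref{small}(b), first to $\gamma'$ and then to the finitely many coefficients from $\cN_+$. This gives $c'+\delta(1+t)\in\cS$, and the constant can be dropped.
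\end{proof}

\begin{proposition}\label{glue}
If $g\in\cA$ is admissible and $g\succeq\delta$ for some $\delta>0$, then $g\in\cS$.
\end{proposition}

\begin{proof}
The hypotheses also hold for $g$ minus a small multiple of $t$. So it suffices to show that $g+C\eps(1+t)\in\cS$ for every $\eps>0$, where $C$ does not depend on $\eps$.

\medskip\noindent{\bf Step 1: a formula for $t\ge\tau_1$.}
On $P^+$ the function $\Delta g$ is bounded away from $0$. Truncating $g^\circ$ and adding a small constant, we get a polynomial $c_0(x)$ with
\[
c_0>g^\circ\text{ on }D,\qquad c_0(0)<\delta,\qquad\inf_{P^+}(g-c_0)>0.
\]
Choose $k$ with $(1-t)^kg\in\cA_0$, and put $\phi=(1-t^j)^{k+1}$. Then $1-\phi\in\cC$, and
\[
g-c_0=(1-\phi)(g-\delta)+\big[\phi g+(1-\phi)\delta-c_0\big].
\]
The bracket lies in $\cB$. At points of $\overline P$ with $t=1$ it equals $\delta-c_0(0)>0$. It is positive at points of $P^+$ with $c_0<\delta$, since $g\ge\delta$ on $P^+$. The rest of $P^+$ is compact, and there the bracket tends uniformly to $g-c_0$ as $j\to\infty$. By \eqref{KD}, $g-c_0\in\cU$. Since $\omega=1+t\omega\in\cS$, this means that
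\begin{equation}\label{formula1}
g=c_0+t^{-N}\sum_{l\ge1}c_ls_l,\qquad c_l\in\cC,\quad s_l\in\cS .
\end{equation}

\medskip\noindent{\bf Step 2: a formula for $|t|\le\tau_2$.}
By Proposition \ref{cartan}(a), the restriction of $(1-t)^kg$ to $V_0\subseteq\cQ$ extends to a real holomorphic function $\widetilde g(x,t)$ near $L_{\tau_2}$. Embed $V$ by the coordinates $(x,t,\bb)$. By Lemma \ref{coords}(c), $(1-t)^kg=\widetilde g$ at all points of $V$ in a neighborhood of $L_{\tau_2}\times\{|\bb|\le4\}$.

Now apply Proposition \ref{cartan}(b) and Cauchy's estimates. There is a neighborhood $W\subseteq\{|t|<\tau_0\}$ of $K$, independent of $\eps$, and a finite expansion
\begin{equation}\label{formula2}
g=\sum_\beta d_\beta\bb^\beta,\qquad d_\beta\in\omega^k\R[x,t],\qquad\|d_0-g\|+\sum_{\beta\ne0}4^{|\beta|}\|d_\beta\|<\eps .
\end{equation}
Here $\|\cdot\|$ is the supremum on $W\cup K_{\tau_2}$. We take $W$ relatively compact over $\Omega$.

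\medskip\noindent{\bf Step 3: joining the formulas.}
For each $\eta>0$ there is a real polynomial $\chi(t)$, with $t^{N+1}\mid\chi$ and $(1-t)^k\mid1-\chi$, such that
\[
\begin{aligned}
|t^{-N}\chi|&\le\eta &&\text{for }|t|\le\tau_1,\\
-\eta\le\chi&\le1+\eta &&\text{on }[\tau_1,1],\\
|\omega^k(1-\chi)|&\le\eta &&\text{on }[\tau_2,1].
\end{aligned}
\]
To see this, write $\chi=\chi_0+t^{N+1}(1-t)^kr$, where $\chi_0$ has the two divisibility properties, and choose $r$ by Mergelyan's theorem on the union of the disc and the segment. Adding $\chi$ times \eqref{formula1} to $1-\chi$ times \eqref{formula2} gives
\[
g=\big[(1-\chi)d_0+\chi c_0\big]+\sum_{\beta\ne0}(1-\chi)d_\beta\bb^\beta+\sum_{l\ge1}\chi t^{-N}c_ls_l .
\]
The bracket, and the coefficients of the $\bb^\beta$ and the $s_l$, lie in $\cR$. We show that for small $\eta$ each of the three parts lies in $\cS$ after $C\eps(1+t)$ is added.

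Call the first part $c$. Then $|c-g|\le2\eps$ on $W$. Also $c\ge g^\circ-2\eps$ on $Q$, because $d_0\ge g^\circ-\eps$ for $t\le\tau_2$ and $c_0\ge g^\circ$ everywhere. Lemma \ref{perturb} and Proposition \ref{base} give $c+C\eps(1+t)\in\cS$.

On $W\cup Q$ we have $|(1-\chi)d_\beta|\le\eps_\beta$, where $\eps_\beta\to\|d_\beta\|$ as $\eta\to0$. The same two results give $(1-\chi)d_\beta+C\eps_\beta(1+t)\in\cS$. Multiply by $\bb^\beta$ and sum, using \eqref{formula2} and $(1+t)\bb^\beta\tle3\cdot4^{|\beta|}t$. This handles the second part.

In the third part the $s_l$ may be unbounded. Choose $\tau\in(\tau_2,1)$ and $\kappa>0$ with all $c_l\ge\kappa$ on $Q\cap\{t\ge\tau\}$. Put $\psi=(1-t^j)^{k'}$, with $k'$ so large that all $\psi s_l\in\cA_0$, and $j$ so large that $|\psi-1|\le1/(2C_W)$ for $|t|\le\tau$. By Lemma \ref{small}(a) there is $\nu\in(0,\kappa/2)$ with $\nu\psi t\sum s_l\tle\eps(1+t)$. For small $\eta$ the function
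\[
v=\chi t^{-N}c_l+\nu(\psi-1)t
\]
vanishes at $o$ and satisfies $|v|\le\nu/C_W$ on $W$ and $v\ge-\nu/C_W$ on $Q$. (For $\tau_1\le t\le\tau$ use $c_l\ge0$. For $t\ge\tau$ the first term exceeds $\nu$.) So $\chi t^{-N}c_l+\nu\psi t=v+\nu t\in\cS$. Multiplying by $s_l$ and summing finishes the proof.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{main}
Let $f(x_1,\dots,x_n)$ be a power series with nonnegative real coefficients and $f(0)=0$. The following are equivalent:
\begin{enumerate}
\item $f$ is aperiodic and is a component of the standard solution of a well-conditioned polynomial system;
\item $f$ has square-root type and satisfies the sheet condition.
\end{enumerate}
In particular the sheet condition for $f$ does not depend on the choice of $M$.
\end{theorem}

\begin{proof}
Proposition \ref{necessity} gives (a)$\Rightarrow$(b). Assume (b). Then $f$ is aperiodic by Lemma \ref{coeff}. It need not be admissible, because some coefficients may vanish and $\Delta f$ may tend to $0$ as $x\to0$.

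\medskip\noindent{\bf Claim:} For some $k\ge1$ there are a real polynomial $q(x)$ and admissible $g^{(\alpha)}\in\cF$ with
\begin{equation}\label{decomp}
f=q+\sum_{|\alpha|=k}x^\alpha g^{(\alpha)}.
\end{equation}

The quotient $\Delta f/\Delta t$ is positive on $P\setminus P_0$, and it extends continuously and positively over $\Sigma$. By Proposition \ref{semialg}(c), $\Delta f\ge c\,a^k\Delta t$ on $P$ for some $c>0$ and $k\ge1$.

We need a real Nash function $\gamma$ near $\hD$ with $\gamma\equiv f^\circ$ modulo $a^k$. Let $\widetilde X$ be given by polynomial equations $E_i(x,\mathbf w)=0$, with $y$ among the coordinates $\mathbf w$. The set $\hD\cap\{a=0\}$ avoids $\Sigma$, so over it, near $K$, the variety $\widetilde X$ is the graph of a holomorphic map $\mathbf w^\circ(x)$. Proposition \ref{cartan}(a) gives a holomorphic $\mathbf w(x)\equiv\mathbf w^\circ(x)$ modulo $a^k$, defined near $\hD$. Then $E_i(x,\mathbf w)=a^ku_i$ with $u_i$ holomorphic.

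Approximate $\mathbf w$ and the $u_i$ by a Nash solution of these equations, using Proposition \ref{lempert}. Locally the $E_i$ generate the same ideal as the components of $\mathbf w-\mathbf w^\circ(x)$. So a close approximation is still congruent to $\mathbf w^\circ$. Its $y$-coordinate, averaged with its conjugate, is the required $\gamma$.

Now $F=(f-\gamma)/a^k$ lies in $\cF$, and $\Delta F\ge c\Delta t$. By Lemma \ref{coeff}, $F_\alpha\ge ct_\alpha/2$ for large $|\alpha|$. After adding a polynomial to $F$ and changing $\gamma$ to match, $F$ is admissible.

Expand $a^k=(\sum x_ja_j)^k=\sum_{|\alpha|=k}x^\alpha A^{(\alpha)}$. Each $A^{(\alpha)}F$ is admissible. Sorting monomials, write $\gamma=q+\sum_{|\alpha|=k}x^\alpha\gamma^{(\alpha)}$ with $\gamma^{(\alpha)}$ Nash near $\hD$. By moving Taylor polynomials into $q$, we make the $\gamma^{(\alpha)}$ vanish at $0$ and be as small as we like near $\hD$. Then $g^{(\alpha)}=A^{(\alpha)}F+\gamma^{(\alpha)}$ is admissible by Lemma \ref{perturb}. This proves the Claim.

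\medskip
Carry out the construction of $\by$ and $\cS$ with $\cG=\{g^{(\alpha)}\}$. By Proposition \ref{glue}, $y_i-\eta t\in\cS$ for small $\eta>0$. Since $x_j\omega\in\cA_0$, for large $l$ the function
\[
h=t^2+\sum_jx_j+\sum_jx_j^l\Big(f+\sum_iy_i\Big)
\]
lies in $\cA_0$. It vanishes at $o$, so $t-\eps h\in\cS$ for small $\eps$ by Lemma \ref{small}(a). We obtain identities
\[
\by=\mathbf H(x,\by,f)
\]
in which each polynomial $H_i$ has nonnegative coefficients, has no constant term, and contains every monomial of $h$.

Let $J_0$ be the Jacobian of $\mathbf H$ in $\by$ at the origin. The coefficients of $x_1$ in the $y_i$ form a positive vector $\mathbf c$ with $\mathbf c>J_0\mathbf c$. So $\sr J_0<1$, and
\begin{equation}\label{final1}
\by=(I-J_0)^{-1}\big(\mathbf H(x,\by,f)-J_0\by\big).
\end{equation}
The right side has nonnegative coefficients and zero Jacobian at the origin. Each of its components still contains every monomial of $h$.

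It remains to give an equation for $f$. Repeating the above without $f$ in $h$ gives a well-conditioned system $\by=\bG(x,\by)$. In its $N$th iterate, every monomial containing some $y_i$ has total degree greater than $N$. Substitute this iterate for the $g^{(\alpha)}$ in \eqref{decomp}, with $N\ge\deg q$. The result is an equation
\begin{equation}\label{final2}
f=G_0(x,\by).
\end{equation}
The terms of $G_0$ of degree at most $N$ form $f_{\le N}$, and its other coefficients are nonnegative by construction. For large $N$, on each axis, $G_0$ depends on $\by$ and $G_0(x,\mathbf 0)\neq0$. So \eqref{final1} and \eqref{final2} form a well-conditioned system, and $f$ is a component of its standard solution.
\end{proof}

\begin{corollary}\label{domains}
The domains of convergence in $\R_+^n$ of aperiodic realizable series are exactly the sets $\{\lambda\le1\}$ with $\lambda$ a gauge.
\end{corollary}

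\begin{proof}
One direction is Proposition \ref{necessity}. Given $\lambda$, take $f=t^\circ$. Near each point of $Q$, the hypersurface $\cQ$ is a smooth branch of $X$. So $Q\cap\{x\ne0\}$ lifts to an open and closed subset of $M(\R)\cap\{x\ge0,\ x\ne0\}$, and this subset is $P$. The sheet condition clearly holds, so $f$ is realizable.
\end{proof}

\section{Some Open Problems about Realizable Series}

\begin{question}
If $f$ in Theorem \ref{main} has integer coefficients, can the system be chosen with integer coefficients?
\end{question}

\begin{question}
Is the number of equations needed bounded in terms of $n$ alone?
\end{question}

\begin{question}
What is the criterion when the support of $f$ fills a polyhedral cone other than the orthant, or when the system may become reducible on a face?
\end{question}

\appendix
\section{A Collection of Examples}\label{examples}

The first example shows that square-root type does not imply the sheet condition.

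\begin{example}\label{ex1}
Let $f=\gamma+\beta t^\circ$ be a nonnegative series with $f(0)=0$, where $\gamma,\beta$ are real Nash functions near $\hD$ and $\beta>0$ on $\Sigma$. As in Corollary \ref{domains}, the real sheet is $Q\cap\{x\ne0\}$. Since $\Delta f=\beta\Delta t$, the series $f$ is realizable iff $\beta>0$ on $D\setminus\{0\}$.

For instance, with $n=1$ and $a=x$,
\[
2x+(8x-1)\,\frac{1-\sqrt{1-4x}}2=x+7x^2+6x^3+11x^4+26x^5+\cdots
\]
has positive coefficients asymptotic to $C4^kk^{-3/2}$, but it is not realizable.
\end{example}

The next example shows that Theorem \ref{main} does not reduce to the case $n=1$.

\begin{example}\label{ex2}
Let $a=x_1+x_2$, and let $f$ be the series of
\[
t+\eps\,t\,\frac{(x_1-x_2)^2}{(x_1-x_2)^4+(3-4t)^4}.
\]
On $K$ one has $|x_1-x_2|\le\frac14$ and $|3-4t|\ge1$, so the fraction is holomorphic near $K$. It is nonnegative on $Q$, if we give it the value $0$ at the one point $p^*=(\frac3{32},\frac3{32},\frac34)$ where its denominator vanishes. By Lemma \ref{perturb} the displayed function is admissible on $Q$ for small $\eps>0$. In particular $f$ has positive coefficients and square-root type.

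Restrict to a ray $x=su$, with $u\ge0$ and $u\ne0$. If $u_1\ne u_2$ the curve over the ray misses $p^*$, and if $u_1=u_2$ the fraction is identically $0$. In both cases $f(su)$ satisfies the sheet condition. So \emph{every} series $f(su)$ is realizable.

However, $(Q\cap\{x\ne0\})\setminus\{p^*\}$ is connected and lifts into the real sheet of $f$, and the function is unbounded as one approaches $p^*$ along $t=\frac34$. So $f$ is not realizable.
\end{example}

The last example shows that Corollary \ref{domains} fails for linear systems.

\begin{example}\label{ex3}
For small $\eps>0$,
\[
\lambda=x_1+x_2+\eps\,\frac{x_1x_2}{x_1+x_2}
\]
is a gauge, so $\{\lambda\le1\}$ is the domain of convergence of a realizable series. No nonnegative rational series has $\Sigma$ as the outer boundary of its domain. Its denominator would vanish on $\Sigma$, and so would be divisible by the irreducible polynomial $(x_1+x_2)^2+\eps x_1x_2-(x_1+x_2)$, which vanishes at the origin.
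\end{example}

\section{Background Material}\label{background}

\subsection{Complex Analysis}
A log-convex complete Reinhardt domain is Stein and contractible, and a holomorphic function on it is the locally uniform limit of its Taylor polynomials. The compact sets $\hD$ and $L_\tau$, and their products with closed polydiscs, have neighborhood bases of such domains, obtained by dilating their interiors.

\begin{proposition}\label{cartan}
Let $U$ be a log-convex complete Reinhardt domain and $Z$ a closed analytic subspace of $U$.
\begin{enumerate}
\item Every holomorphic function on $Z$ extends to $U$. If $Z$ is reduced, a sequence tending to $0$ locally uniformly on $Z$ has extensions tending to $0$ locally uniformly on $U$.
\item Let $Z=V\cap U$, with $V$ a reduced affine variety defined over $\R$. If a real holomorphic function $G$ on $U$ agrees on $Z$ with a real polynomial $h$, then $G$ is a locally uniform limit of real polynomials that agree with $h$ on $V$.
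\item Every divisor in $U$ is principal. Finitely many holomorphic functions on $Z$ with no common zero generate the unit ideal.
\item If $L\subseteq U$ is one of the compact sets above, the graph over $Z\cap L$ of a map holomorphic near $Z\cap L$ in $Z$ is polynomially convex.
\end{enumerate}
\end{proposition}

\begin{proof}
Items (a) and (c) follow from Cartan's Theorem B and the open mapping theorem; see \cite{GR}. For (b), real generators $F_i$ of the ideal of $V$ also generate its analytic ideal sheaf. So $G=h+\sum A_iF_i$ with $A_i$ real and holomorphic, and one truncates the $A_i$. For (d), extend the map by (a). The graph is then cut out over the polynomially convex set $L$ by limits of polynomials.
\end{proof}

\begin{proposition}[Lempert \cite{Lempert}; see also \cite{BP}]\label{lempert}
Let $w(z)$ be a holomorphic map near a polynomially convex compact set in $\C^n$, satisfying polynomial equations $E(z,w(z))=0$. Then on that set $w$ is a uniform limit of Nash solutions of the same equations.
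\end{proposition}

A fixed Nash function may appear in the equations. Treat it as one more unknown subject to its minimal polynomial, which has only finitely many holomorphic solutions.

\subsection{Real Algebra}
A subsemiring $S\supseteq\R_+$ of a commutative $\R$-algebra $A$ is \emph{archimedean} if for each $h\in A$ there is a $C$ with $C\pm h\in S$. By \eqref{product} it suffices to check this on generators.

\begin{proposition}[Krivine \cite{Krivine}; see {\cite[\S5.4]{Marshall}}]\label{krivine}
Let $S$ be archimedean in $A$, and let $h\in A$. If $\phi(h)>0$ for every $\R$-algebra homomorphism $\phi:A\to\R$ with $\phi(S)\subseteq\R_+$, then $h\in S$.
\end{proposition}

\begin{proposition}[{see \cite[\S\S2.6, 2.7, 4.4]{BCR}}]\label{semialg}
Let $A$ be a finitely generated $\R$-algebra, and consider the real points of $\Spec A$.
\begin{enumerate}
\item (Krivine--Stengle.) If $h>0$ on $\{g_1\ge0,\dots,g_r\ge0\}$, then $sh=1+s'$ for some $s,s'\in A$, where $s'$ is a sum of squares each multiplied by a product of the $g_i$.
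\item A closed semialgebraic set is a finite union of sets of the form $\{g_1\ge0,\dots,g_r\ge0\}$.
\item (\L ojasiewicz.) If $\omega\ge1$ is a proper continuous semialgebraic function on a closed semialgebraic set, then every continuous semialgebraic function on that set is $O(\omega^k)$ for some $k$.
\end{enumerate}
\end{proposition}

\end{document}
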